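\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{The Manickam--Mikl\'os--Singhi problem in every degree:\\
permutations and sets of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

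\begin{abstract}
The Manickam--Mikl\'os--Singhi conjecture, now a theorem, concerns how often a
function of degree one on the $k$-subsets of $[n]$ must reach its mean. We treat
every fixed degree $t$. For permutations we obtain the exact answer: if $n$ is
large, a function of degree at most $t$ on the symmetric group is at least its
mean on $(n-t)!$ or more permutations. We determine the extremal families and
prove a linear stability theorem. For $k$-sets and $t\ge2$, we show that the
natural bound $\binom{n-t}{k-t}$ fails throughout the linear range. The true
minimum is $(1-p^{(1+o(1))/p})\binom{n-t}{k-t}$ when $p=k/n$ is small and $k$ is
large.
\end{abstract}

\section{Introduction}

Let $\cX$ be either the family $\binom{[n]}k$ or the symmetric group $\Sym_n$. We
identify a permutation $\pi$ with the perfect matching $\{(i,\pi(i)):i\in[n]\}$ of
$K_{n,n}$, so that in both cases the members of $\cX$ are sets. If $J$ is a subset
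of some member of $\cX$, let $\cS_J$ be the family of members containing $J$, and
let $x_J$ be its indicator. A function $f:\cX\to\mathbb R$ has \emph{degree at most
$t$} if it is a linear combination of the $x_J$ with $|J|\le t$. How often must
such a function reach its mean? Put
\[
 \cG=\{S\in\cX:f(S)\ge\E f\}.
\]
If $|T|=t$ and $f=x_T$, then $\cG$ is the \emph{$t$-star} $\cS_T$, which has
$\binom{n-t}{k-t}$ or $(n-t)!$ members. We say that the \emph{star bound} holds in
degree $t$ if no function of degree at most $t$ has a smaller $\cG$. The basic case
was conjectured by Manickam, Mikl\'os and Singhi~\cite{MM,MS}.

\begin{theorem}[\cite{FC,IKT,WL}]\label{thm:mms}
If $n\ge4k$, then the star bound holds in degree one on $\binom{[n]}k$.
\end{theorem}

Alon, Huang and Sudakov~\cite{AHS} had established this for $n\ge33k^2$, and
Pokrovskiy~\cite{Pok} for $n\ge10^{46}k$. The full statement was proved recently by
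Fan and Chen~\cite{FC}, who also obtained linear stability, by Iarovikova,
Kupavskii and Tian~\cite{IKT}, and by Wen and Lv~\cite{WL}.

In higher degree the question goes back to the distribution numbers of Bier and
Delsarte~\cite{BD}, who related it to designs. Suppose that some subfamily of $\cX$
meets every $t$-star exactly once. Then $f$ has mean $\E f$ on every copy of this
subfamily, so each copy meets $\cG$, and averaging gives the star bound. For
permutations such a subfamily is a sharply $t$-transitive set. Gutin and
Yeo~\cite{GY} used this argument to obtain the bound $(n-2)!$ for the quadratic
assignment problem when $n$ is a prime power; see~\cite{BS} for estimates valid for
all $n$. The argument cannot cover all large $n$. A sharply $2$-transitive set is
equivalent to a projective plane of order $n$, and the Bruck--Ryser theorem excludes
infinitely many orders. For $t\ge4$ and large $n$, no sharply $t$-transitive set is
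known.

Our main result is that the star bound holds for permutations in every degree,
whether or not the design exists. It is the counterpart, for nonnegative sums, of
the theorem of Ellis, Friedgut and Pilpel~\cite{EFP} on $t$-intersecting families
of permutations.

\begin{theorem}\label{thm:main}
For every $t\ge1$ there is an $n_0$ such that, for $n\ge n_0$, every function of
degree at most $t$ on $\Sym_n$ satisfies $|\cG|\ge(n-t)!$. Equality holds if and
only if $\cG$ is a $t$-star.
\end{theorem}

This is a consequence of the following stability theorem, whose form is taken
from~\cite{FC}.

\begin{theorem}\label{thm:stability}
For every $t\ge1$ there are $n_0$ and $C\ge1$ such that, for $n\ge n_0$ and every
function of degree at most $t$ on $\Sym_n$, some $t$-star $\cS_T$ satisfies
\[
 |\cG\mathbin\triangle\cS_T|\le C\bigl(|\cG|-(n-t)!\bigr).
\]
\end{theorem}

For $k$-sets, Huang and Sudakov~\cite{HS} proved the star bound in degree $t$ when
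$n>Ck^{3t+3}$. In view of Theorem~\ref{thm:mms}, one would like to know what happens
when $n$ is linear in $k$. We show that the star bound is then false for every
$t\ge2$, and we determine how narrowly it fails. Let $g_t(n,k)$ be the minimum of
$|\cG|$ over all functions of degree at most $t$ on $\binom{[n]}k$. Equivalently,
$g_t(n,k)$ is the least number of $k$-sets $S$ with $\sum_{T\subseteq S}w(T)\ge0$,
where $w$ ranges over the weightings of the $t$-sets with nonnegative total.

\begin{theorem}\label{thm:sets}
For every $t\ge2$ and $\eps>0$ there is a $C$ such that the following holds. If
$Ck\le n\le(k-t)^2$ and $p=k/n$, then
\[
 1-p^{(1-\eps)/p}\le\frac{g_t(n,k)}{\binom{n-t}{k-t}}\le1-p^{(1+\eps)/p}.
\]
\end{theorem}

Section~\ref{sec:applications} gives applications to quadratic assignment, to
$t$-wise uniform distributions, and to polynomials in Bernoulli variables. All our
constants depend on $t$, and we make no attempt to optimize them. We do not address
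the degree-one problem for $n<4k$, for which see~\cite{WL}.

\subsection*{Proof strategy}

Subtract the mean, so that $\cG$ is the family on which $f$ is nonnegative. In
degree one, the largest weight tells us which star to look at, and exchanging an
element for that weight can only increase a sum. Neither fact is available in higher
degree. Instead we expand $f$ in centered monomials. If $\cG$ is small, the positive
part of $f$ is carried by a small set, and a fourth-moment inequality shows that some
coefficient of degree exactly $t$ is large and positive. The corresponding star
$\cS_T$ is then almost entirely nonnegative.

As in~\cite{FC}, let $b$ count the negative members of this star and $c$ the
nonnegative members of $\cX$ outside it. We bound $b$ from above as follows. If $b$
were large, we could find a set $R\supseteq T$ such that the negative members
containing $R$ are well spread outside $R$. Almost every member meeting $R$ in fewer
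than $t$ points is negative. Since $\E f=0$, this forces $f$ to have positive mean on
$\cS_R$. Higher moments show that a well-spread subfamily of $\cS_R$ has nearly the
same mean, so it cannot consist of negative members. For $k$-sets this argument works
until $|R|$ approaches $1/p$, and at that point a counterexample appears. This
accounts for the exponent in Theorem~\ref{thm:sets}.

For permutations we also bound $c$ from below. We construct a nonnegative weighting
of conjugacy classes which imitates a sharply $t$-transitive set through a given
permutation. It shows that a single negative member of the star forces $c$ to be at
least of order $n^{-t-1}(n-t)!$. The preceding argument gives $b<n^{-t-2}(n-t)!$, so
$c$ is much larger than $b$.

The moment inequalities belong to the theory of global hypercontractivity, due to
Keevash, Lifshitz, Long and Minzer~\cite{KLLM} on the cube and to Filmus, Kindler,
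Lifshitz and Minzer~\cite{FKLM} on $\Sym_n$. We prove the forms that we need. The
choice of $R$ is the one used in spread approximation~\cite{KZ}.

Throughout, $K$ denotes a positive constant that depends only on $t$ and may change
from line to line. We write $(a)_j=a(a-1)\cdots(a-j+1)$ and $f_+=\max\{f,0\}$. The
mean over a family $\cB$ is denoted by $\E_{\cB}$, and $\E=\E_{\cX}$.

\section{Counting positive permutations via conjugacy classes}\label{sec:classes}

In this section $\cX=\Sym_n$ and $n$ is large in terms of $t$. Weighted conjugacy
classes were used as a substitute for sharply $t$-transitive sets in~\cite{EFP},
where the weights may have either sign. Here they must be nonnegative.

\begin{lemma}\label{lem:classes}
There are weights $\omega(\cK)\ge0$ on the conjugacy classes of $\Sym_n$ such that
every $f$ of degree at most $t$ satisfies
\begin{equation}\label{eq:classes}
 \E f=\frac{f(\mathrm{id})}{(n)_t}+\sum_{\cK}\omega(\cK)\,\E_{\cK}f .
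\end{equation}
If $\omega(\cK)>0$, then the members of $\cK$ have fewer than $t$ fixed points and a
cycle of length greater than $n-2t$.
\end{lemma}

\begin{proof}
Let $c_l$ be the number of $l$-cycles of a permutation, and give the variable $c_l$
weight $l$. The average of $x_J$ over the conjugates of $\pi$ is proportional to the
number of copies of the digraph $J$ in the digraph of $\pi$. By inclusion--exclusion,
this number is a linear combination of homomorphism counts from digraphs with at most
$|J|$ arcs. A connected digraph with $a$ arcs has as many homomorphisms into $\pi$ as
$\pi^g$ has fixed points, where $0\le g\le a$ depends only on the digraph. So
averaging $f$ over conjugates gives a polynomial in $c_1,\ldots,c_t$ of weighted
degree at most $t$. This averaging changes neither side of \eqref{eq:classes}. It
therefore suffices to treat
\[
 f=(c_1)_j\,\Phi(c_2,\ldots,c_t),
\]
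where $0\le j\le t$ and $\Phi$ has weighted degree at most $t-j$.

The mean of $\prod_l(c_l)_{m_l}$ over $\Sym_N$ is $\prod_l l^{-m_l}$ whenever
$\sum_l lm_l\le N$. Hence $\E f=\int\Phi\,d\zeta$, where $\zeta$ is the distribution
of $(c_2,\ldots,c_t)$ on $\Sym_t$. Note that $\zeta$ has an atom of mass $1/t!$ at
the origin. Put $e_j=(n)_j/(n)_t$, so that $f(\mathrm{id})/(n)_t=e_j\Phi(0)$.

The triangular system $\sum_{i<t}(i)_ju_i=z_j$ $(0\le j<t)$ has the solution
\[
 u_i=\frac1{i!}\sum_{l=0}^{t-1-i}\frac{(-1)^l}{l!}\,z_{i+l}.
\]
Let $u$ be the solution for $z=(1,\ldots,1,1-e_{t-1})$, and $u'$ the solution for
$z=(e_0,\ldots,e_{t-2},0)$. Define a measure on vectors $(c_1,\ldots,c_t)$ by
\[
 \omega=\sum_{i<t}\delta_i\otimes(u_i\zeta-u_i'\delta_0).
\]
If $j\le t-2$, then $\int f\,d\omega=\int\Phi\,d\zeta-e_j\Phi(0)$. The same identity
holds for $j=t-1$ and $j=t$, because $\Phi$ is then constant. This is
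\eqref{eq:classes}.

It remains to check the signs. We have $\sum_{l=0}^m(-1)^l/l!\ge1/3$ for every
$m\ne1$, so $u_i\ge1/K$ for $i\ne t-2$. For $i=t-2$ the main terms cancel, leaving
\[
 u_{t-2}=\frac{e_{t-1}}{(t-2)!}=\frac1{(t-2)!\,(n-t+1)}.
\]
On the other hand, $|u_i'|\le K/n^2$ for all $i$. The atom of $\zeta$ at the origin
therefore absorbs the term $u_i'\delta_0$, and $\omega\ge0$. Each vector in the
support of $\omega$ prescribes cycles on fewer than $2t$ points. We turn it into a
conjugacy class by placing all the other points on one cycle.
\end{proof}

The next proof uses inequality \eqref{eq:l2l1}, which is established in
Section~\ref{sec:moments} without reference to the present section.

\begin{proposition}\label{prop:count}
Let $f$ have degree at most $t$ and mean zero, and suppose that $f(\sigma)<0$. Then
at least $n^{-t-1}(n-t)!/K$ permutations $\pi$ satisfy $f(\pi)>0$ and
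$|\pi\cap\sigma|<t$.
\end{proposition}

\begin{proof}
After translating $f$, we may assume that $\sigma$ is the identity. By
\eqref{eq:classes}, some class $\cK$ with $\omega(\cK)>0$ has $\E_{\cK}f>0$. Its
members satisfy $|\pi\cap\sigma|<t$. Their centralizers have order at most $(2t)!\,n$,
so $|\cK|\ge(n-1)!/K$.

Fix $\pi_0\in\cK$ and put $h(g)=f(g\pi_0g^{-1})$. The indicator of
$g\pi_0g^{-1}(a)=b$ is the sum over $i$ of the indicators of
$\{g(i)=a,\ g(\pi_0(i))=b\}$. Thus $h$ has degree at most $2t$, and \eqref{eq:l2l1}
gives $\E h^2\le Kn^{2t}(\E|h|)^2$. Since $\E h>0$, we have $\E h_+>\E|h|/2$, and
\[
 \Pr(h>0)\ge\frac{(\E h_+)^2}{\E h^2}\ge\frac{n^{-2t}}K .
\]
This is the proportion of $\cK$ on which $f$ is positive.
\end{proof}

\section{Moment inequalities for low-degree functions}\label{sec:moments}

Let $p$ be the probability that a given point lies in a random member of $\cX$. Thus
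$p=k/n$ for $k$-sets and $p=1/n$ for permutations. We assume that $p$ is small in
terms of $t$, and for $k$-sets we also assume that $k\ge1/p$. Put $L=\log(1/p)$ and
$y_J=\prod_{v\in J}(x_v-p)$.

By a \emph{polynomial} we mean a formal sum $P=\sum_{|J|\le t}a_Jy_J$. For
permutations, the index $J$ always ranges over matchings. Different polynomials may
represent the same function on $\cX$. Define
\[
 \Gamma(P)=\sum_Jp^{|J|}a_J^2,\qquad
 \Gamma^*(P)=\max_Q\sum_{J\supseteq Q}p^{|J\setminus Q|}a_J^2 .
\]
If $P$ has degree at most $u$, then $\Gamma(P)\le\Gamma^*(P)\le p^{-u}\Gamma(P)$.

\subsection*{Independent variables and $k$-sets}

Let $\E_p$ and $\|\cdot\|_s$ denote the expectation and the $L^s$ norm when the $x_v$
are independent Bernoulli$(p)$ variables. The $y_J$ are then orthogonal, and
$\|P\|_2^2\le\Gamma(P)\le K\|P\|_2^2$. The following proof uses the replacement
method of~\cite{KLLM}. We keep track of the dependence on $s$.

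\begin{lemma}\label{lem:cube}
Let $s\ge2$ be even, and put
$\rho_Q=s^{|Q|}\bigl(\sum_{J\supseteq Q}(sp)^{|J\setminus Q|}a_J^2\bigr)^{1/2}$. Then
\begin{equation}\label{eq:cube}
 \|P\|_s^s\le K^s\rho_\varnothing^2\max_Q\rho_Q^{s-2}.
\end{equation}
In particular $\|P\|_4^4\le K\Gamma(P)\Gamma^*(P)$. If $P$ has degree at most
$u\le t$, then
\begin{equation}\label{eq:cube-l1}
 \|P\|_2\le Kp^{-u/2}\|P\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=x_v-p$, and let $\xi$ be a uniform random sign. For real $A$ and $B$,
\[
 \E_p(A+yB)^s\le A^s+p\sum_{l\ge2}\binom sl|A|^{s-l}|B|^l
 \le\E_\xi(A+2\sqrt p\,\xi B)^s+p(2sB)^s .
\]
Indeed, the sum over $l$ is at most $s^2A^{s-2}B^2$ if $s|B|\le|A|$, and at most
$(2sB)^s$ otherwise. Apply this to each variable in turn, and let $Q$ be the set of
variables for which the last term is chosen. Bonami's inequality
\cite[Chapter~9]{OD} says that a multilinear polynomial $\sum_Jd_J\xi_J$ in
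independent signs has $s$th moment at most $(\sum_J(s-1)^{|J|}d_J^2)^{s/2}$. We obtain
\[
 \|P\|_s^s\le\sum_Qp^{|Q|}(2s)^{s|Q|}
 \Bigl(\sum_{J\supseteq Q}(4sp)^{|J\setminus Q|}a_J^2\Bigr)^{s/2}
 \le2^{ts}\sum_Qp^{|Q|}\rho_Q^s .
\]
Since $\sum_Qp^{|Q|}\rho_Q^2\le(1+s)^t\rho_\varnothing^2$, this proves
\eqref{eq:cube}. For $s=4$ we get $\|P\|_4^4\le Kp^{-u}\|P\|_2^4$, and
\eqref{eq:cube-l1} follows from H\"older's inequality
$\|P\|_2^6\le\|P\|_1^2\|P\|_4^4$.
\end{proof}

We call $\binom{[N]}j$ the $j$th \emph{layer} of $\{0,1\}^N$, and write
$\|\cdot\|_{s,j}$ for the $L^s$ norm under its uniform measure. The next lemma passes
between a layer and the whole cube. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:transfer}
Let $p=k/n$ and $n-1/p\le N\le n$.
\begin{enumerate}
\item[(i)] If $0\le j\le k$ and $s\ge1$, then every polynomial $P$ in $N$ variables
satisfies
\[
 \|P\|_{s,j}\le Ke^{K(k-j)/s}\|P\|_s .
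\]
\item[(ii)] Let $k-t\le j\le k$, and let $g$ be a function of degree at most $u\le t$
on the $j$th layer. Then $g$ is represented by a polynomial $P$ of degree at most $u$
that has the same mean on every layer and satisfies $\|P\|_1\le K\|g\|_{1,j}$.
\end{enumerate}
\end{lemma}

\subsection*{Permutations}

For permutations we need only moments of bounded order. The following inequality is
also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:perm-moments}
Let $\cX=\Sym_n$, let $s\ge2$ be even, and let $n$ be large in terms of $s$ and $t$.
There is a constant $K_s$, depending only on $s$ and $t$, such that every polynomial
satisfies
\[
 \E P^s\le K_s\,\Gamma(P)\,\Gamma^*(P)^{s/2-1}.
\]
\end{lemma}

To apply it, we need a polynomial with small coefficients, and we need to restrict
it to a family $\cS_R$. We identify $\cS_R$ with $\Sym_{n-|R|}$ by deleting the
vertices covered by $R$.

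\begin{lemma}\label{lem:perm-rep}
Let $\cX=\Sym_n$.
\begin{enumerate}
\item[(i)] Every $f$ of degree at most $t$ is represented by a polynomial $P$ with
$\Gamma(P)\le t!\,\E f^2$.
\item[(ii)] Let $R$ be a matching whose size is bounded in terms of $t$. The
restriction of a polynomial $P$ to $\cS_R$ is represented on $\Sym_{n-|R|}$ by a
polynomial $P'$ with $\Gamma(P')\le K\sum_Jp^{|J\setminus R|}a_J^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $W_i$ be the space of functions of degree at most $i$ that are
orthogonal to all functions of smaller degree. Put
$\mathcal Ag=\sum_{|J|=i}\E[gy_J]\,y_J$. This operator commutes with left and right
translations. As the functions on $\Sym_n$ form a multiplicity-free representation
of $\Sym_n\times\Sym_n$, it preserves $W_i$. For $g\in W_i$,
\[
 \E[g\,\mathcal Ag]=\sum_{|J|=i}\E[gx_J]^2
 =\frac1{i!}\,\E_{\pi,\sigma}\bigl[g(\pi)g(\sigma)\chi(\pi\sigma^{-1})\bigr],
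\]
where $\chi$ is the character of the action on ordered $i$-tuples of distinct points.
The matrix coefficients of this action span the functions of degree at most $i$. On
those of an irreducible constituent, normalized convolution with $\chi$ multiplies by
the ratio of its multiplicity to its dimension, which is at least $n^{-i}$. So the
eigenvalues of $\mathcal A$ on $W_i$ are at least $p^i/i!$.

Let $f_i$ be the component of $f$ in $W_i$, and choose $g\in W_i$ with
$\mathcal Ag=f_i$. The coefficients $a_J=\E[gy_J]$ with $|J|=i$ represent $f_i$, and
$\sum_{|J|=i}a_J^2=\E[gf_i]\le i!\,p^{-i}\E f_i^2$. Summing over $i$ proves (i).

For (ii), put $p'=1/(n-|R|)$. On $\cS_R$, the factor $x_v-p$ equals $d_v=1-p$ if
$v\in R$, and equals $d_v=-p$ if $v$ is another edge meeting $R$. Otherwise it equals
$(x_v-p')+d_v$ with $d_v=p'-p$. Hence we may take
$a_I'=\sum_{J\supseteq I}a_J\prod_{v\in J\setminus I}d_v$ as the coefficients of
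$P'$. Put $p_v=1$ for $v\in R$ and $p_v=p$ otherwise. Then $\sum_vd_v^2/p_v\le K$, so
Cauchy--Schwarz gives
\[
 (a_I')^2\le K\sum_{J\supseteq I}a_J^2\prod_{v\in J\setminus I}p_v .
\]
Multiply by $(p')^{|I|}$ and sum over $I$.
\end{proof}

By Lemmas~\ref{lem:perm-moments} and~\ref{lem:perm-rep}(i), every $f$ of degree at
most $t$ on $\Sym_n$ satisfies $\E f^4\le Kn^t(\E f^2)^2$. H\"older's inequality, used
as before, gives
\begin{equation}\label{eq:l2l1}
 \E f^2\le Kn^t(\E|f|)^2 .
\end{equation}

\subsection*{Finding the star}

We now have three estimates that hold for both choices of $\cX$. First, every $f$ of
degree at most $t$ is represented by a polynomial $P$ with
\begin{equation}\label{eq:rep}
 \Gamma(P)\le Kp^{-t}(\E|f|)^2 .
\end{equation}
For $k$-sets this follows from Lemma~\ref{lem:transfer}(ii) and \eqref{eq:cube-l1},
and for permutations from Lemma~\ref{lem:perm-rep}(i) and \eqref{eq:l2l1}. Second,
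by Lemmas~\ref{lem:cube}--\ref{lem:perm-moments}, every polynomial satisfies
\begin{equation}\label{eq:fourth}
 \E P^2\le K\Gamma(P),\qquad \E P^4\le K\Gamma(P)\Gamma^*(P).
\end{equation}
Third, for $|T|=t$,
\begin{equation}\label{eq:on-star}
 \E_{\cS_T}\bigl(P-(1-p)^ta_T\bigr)^2
 \le K\sum_{J\ne T}p^{|J\setminus T|}a_J^2\le Kp^{1-t}\Gamma(P).
\end{equation}
For permutations, apply Lemma~\ref{lem:perm-rep}(ii) to $P-a_Ty_T$ and then use
\eqref{eq:fourth}. For $k$-sets, apply Lemma~\ref{lem:transfer}(i), with $2t$ in place
of $t$, to $x_T(P-a_Ty_T)$. The squared norm of this polynomial on the cube is at most
$2^tp^t\sum_{J\ne T}p^{|J\setminus T|}a_J^2$, and $\E x_T\ge p^t/K$.

\begin{proposition}\label{prop:star}
Let $f$ have degree at most $t$ and mean zero, and suppose that $\Pr(f\ge0)\le4p^t$.
Then there is a $t$-star in which the proportion of negative members is at most $Kp$.
\end{proposition}

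\begin{proof}
Rescale so that $\E f_+=p^t$, and choose $P$ as in \eqref{eq:rep}. Then
$\Gamma(P)\le Kp^t$, and in particular $\sum_{|T|=t}a_T^2\le K$.

Let $\eta>0$, and suppose that $a_T<\eta$ for all $T$ of size $t$. Form $P'$ by
deleting the terms with $|T|=t$ and $a_T\le-\eta$. The absolute values of the deleted
coefficients sum to at most $K/\eta$. Since $y_T\ge-p$ everywhere, we have
$f\le P'+Kp/\eta$. Also $\Gamma^*(P')\le\max\{\eta^2,Kp\}$. By H\"older's inequality
and \eqref{eq:fourth},
\[
 p^t=\E[f\one_{f\ge0}]
 \le(\E P'^4)^{1/4}(4p^t)^{3/4}+\frac{Kp^{t+1}}\eta
 \le Kp^t\Bigl((\eta^2+p)^{1/4}+\frac p\eta\Bigr).
\]
This is false if $\eta$ is a small enough constant depending on $t$, and $p$ is
small. For this $\eta$, some $T$ of size $t$ has $a_T\ge\eta$. The result follows from
\eqref{eq:on-star} and Chebyshev's inequality.
\end{proof}

\subsection*{Means over spread families}

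The last two lemmas are variants of the level-$d$ inequalities of~\cite{FKLM,KLM}.
Their proofs start from the same identity. Given a family $\cB$ and $1\le i\le t$, put
$h_J=\E_{\cB}y_J$ for $|J|=i$, and define
\[
 H_Q=\sum_{J\supseteq Q,\ |J|=i}h_Jy_{J\setminus Q},\qquad
 \Sigma_Q=\sum_{J\supseteq Q,\ |J|=i}h_J^2 .
\]
Then
\begin{equation}\label{eq:self}
 \Sigma_Q=\E_{\cB}[y_QH_Q].
\end{equation}

\begin{lemma}\label{lem:spread-perm}
Put $\theta=1/(8t)$. Suppose that $\cB\subseteq\Sym_n$ has density at least $p^{t+3}$,
and that $\E_{\cB}x_J\le p^{(1-\theta)|J|}$ for every $J$. Then every polynomial
satisfies $|\E_{\cB}P|\le Kp^{-1/4}\Gamma(P)^{1/2}$.
\end{lemma}

\begin{proof}
Fix $i$ and put $\kappa=\max_Qp^{-i-|Q|}\Sigma_Q$, so that
$\Gamma^*(H_Q)\le p^{2i}\kappa$ for all $Q$. Take $s=8(2t+3)$. We have $|y_Q|\le1$ and
$\E_{\cB}|y_Q|\le(2p^{1-\theta})^{|Q|}$. By \eqref{eq:self}, H\"older's inequality and
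Lemma~\ref{lem:perm-moments},
\[
 \Sigma_Q\le(\E_{\cB}|y_Q|)^{1-1/s}\bigl(p^{-t-3}\,\E H_Q^s\bigr)^{1/s}
 \le Kp^{|Q|-1/4}\,p^i\sqrt\kappa .
\]
Hence $\kappa\le Kp^{-1/4}\sqrt\kappa$, which gives $\Sigma_\varnothing\le Kp^{i-1/2}$.
By Cauchy--Schwarz, the terms of degree $i$ contribute at most
$Kp^{-1/4}\Gamma(P)^{1/2}$ to $|\E_{\cB}P|$. The constant term contributes at most
$\Gamma(P)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:spread-sets}
Let $p=k/n$, let $\ell\le1/p$, and let $p\le\gamma\le1$. Suppose that
$\cB\subseteq\binom{[n-\ell]}{k-\ell}$ has density at least $p^{1/p}$, and that
$\E_{\cB}x_v\le\gamma$ for every point $v$. Then every polynomial of degree at most
$u\le t$ satisfies
\[
 |\E_{\cB}P-\E_pP|\le KL^{2t}\sqrt\gamma\;p^{-u}\|P\|_1 .
\]
\end{lemma}

\begin{proof}
Fix $i$ and put $\kappa=\max_Qp^{i-|Q|}\Sigma_Q$. Choose an even $s$ between $L/p$ and
$2L/p$. The density assumption and Lemma~\ref{lem:transfer}(i) give
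$\E_{\cB}|H_Q|\le e\|H_Q\|_{s,k-\ell}\le K\|H_Q\|_s$. By \eqref{eq:self} and
\eqref{eq:cube},
\[
 p^{i-|Q|}\Sigma_Q\le KL^t\max_{Q'\supseteq Q}p^{i-|Q'|}\sqrt{\Sigma_{Q'}} .
\]
The quantity being maximized is $|h_{Q'}|\le2\gamma$ if $|Q'|=i$, and is at most
$\sqrt{p\kappa}$ otherwise. Thus $\kappa\le KL^t\max\{\gamma,\sqrt{p\kappa}\}$, and so
$\kappa\le KL^{2t}\gamma$.

Now choose an even $r$ between $L$ and $2L$. A second application of \eqref{eq:cube}
gives $\|H_\varnothing\|_r\le KL^t\sqrt\kappa\le KL^{2t}\sqrt\gamma$. By
\eqref{eq:cube-l1},
\[
 \|P\|_{r/(r-1)}\le\|P\|_1^{1-2/r}\|P\|_2^{2/r}\le K\|P\|_1 .
\]
The terms of degree $i$ contribute $(p(1-p))^{-i}\,\E_p[PH_\varnothing]$ to
$\E_{\cB}P$. Apply H\"older's inequality and sum over $1\le i\le u$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:stability} and~\ref{thm:sets}}

We assume that $\E f=0$. Once a $t$-star $\cS_T$ has been chosen, we write
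\[
 \cB=\cS_T\setminus\cG,\qquad \cC=\cG\setminus\cS_T,\qquad
 b=|\cB|,\qquad c=|\cC|,\qquad M=|\cS_T| .
\]
Then $|\cG|-M=c-b$ and $|\cG\mathbin\triangle\cS_T|=c+b$.

\begin{proposition}\label{prop:few-negative}
Let $\cX=\Sym_n$. There is a $\delta\in(0,1)$, depending only on $t$, such that for
large $n$ the inequality $c\le\delta M$ implies $b<p^{t+2}M$.
\end{proposition}

\begin{proof}
Suppose that $b\ge p^{t+2}M$, and put $\theta=1/(8t)$. Choose an inclusion-maximal
matching $R\supseteq T$ such that $\cB'=\cB\cap\cS_R$ satisfies
\[
 |\cB'|\ge p^{(1-\theta)j}b,\qquad j=|R\setminus T| .
\]
Since $(n-t)_j\ge((n-t)/e)^j$, we have $|\cS_R|\le(3p)^jM$. It follows that
$p^{t+2}\le(3p^\theta)^j$, so $|R|$ is bounded in terms of $t$. It also follows that
$\cB'$ has density at least $p^{t+2}$ in $\cS_R$. By the maximality of $R$, the family
$\cB'$ satisfies the hypotheses of Lemma~\ref{lem:spread-perm} in $\Sym_{n-|R|}$.

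In the rest of the proof, $U$ ranges over the $t$-subsets of $R$. By orthogonal
projection, write
\[
 f=g+\sum_Uw_Ux_U,\qquad\text{where }\E[gx_U]=0\text{ for every }U .
\]
Put $w=\sum_Uw_U$. Then $f=g+w$ on $\cS_R$, and $\E f=0$ gives $w=-(n)_t\,\E g$. As $f$
is negative on $\cB'$, the function $g$ is not identically zero. Rescale so that
$\E|g|=p^t$. By \eqref{eq:rep}, we can represent $g$ by a polynomial
$P=\sum_Ja_Jy_J$ with $\Gamma(P)\le Kp^t$. Since $g$ has mean zero on each $\cS_U$,
\eqref{eq:on-star} gives
\begin{equation}\label{eq:small-on-stars}
 \E_{\cS_U}g^2\le Kp,\qquad a_U^2\le Kp .
\end{equation}

We first show that $w$ is large. Outside the boundedly many stars $\cS_U$, one of
which is $\cS_T$, we have $g=f$. So $g$ can be positive only on $\cC$ or on these
stars. By Cauchy--Schwarz, \eqref{eq:fourth} and \eqref{eq:small-on-stars},
\[
 \E g_+\le\E[|g|\one_{\cC}]+\sum_U\E[|g|x_U]\le K(\sqrt\delta+\sqrt p)\,p^t .
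\]
If $\delta$ is small and $n$ is large, then $\E g=2\E g_+-\E|g|\le-p^t/2$. Hence
$w\ge1/3$.

Next, \eqref{eq:small-on-stars} gives
\[
 \sum_Jp^{|J\setminus R|}a_J^2\le\sum_Ua_U^2+p^{1-t}\Gamma(P)\le Kp .
\]
By Lemmas~\ref{lem:perm-rep}(ii) and~\ref{lem:spread-perm},
$|\E_{\cB'}g|\le Kp^{1/4}$. Therefore $\E_{\cB'}f\ge1/3-Kp^{1/4}>0$, although $f$ is
negative on $\cB'$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorems~\ref{thm:main} and~\ref{thm:stability}]
Let $\delta$ be as in Proposition~\ref{prop:few-negative}, and recall that $M=(n-t)!$.
If $|\cG|\ge(1+\delta/2)M$, then every $t$-star satisfies
\[
 |\cG\mathbin\triangle\cS_T|\le|\cG|+M\le(1+4/\delta)(|\cG|-M).
\]
Otherwise Proposition~\ref{prop:star} supplies a $t$-star with $b\le KpM$. For this
star $c=|\cG|-M+b\le\delta M$, and so $b<p^{t+2}M$.

If $b>0$, apply Proposition~\ref{prop:count} to some $\sigma\in\cB$. A permutation
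with $|\pi\cap\sigma|<t$ cannot contain $T$, so
\[
 c\ge p^{t+1}M/K\ge2b .
\]
The inequality $c\ge2b$ also holds when $b=0$. It gives $c+b\le3(c-b)$, and
Theorem~\ref{thm:stability} follows. That theorem shows that $|\cG|\ge M$, with
equality only if $\cG$ is a $t$-star. This proves Theorem~\ref{thm:main}.
\end{proof}

We turn to $k$-sets, where the set $R$ will have size comparable to $1/p$. We use the
standard description of the Johnson scheme; see~\cite{FM}. For $j\le N/2$, the
functions on $\binom{[N]}j$ form an orthogonal sum $V_0\oplus\cdots\oplus V_j$. The
space $V_i$ is spanned by the products
\begin{equation}\label{eq:products}
 (x_{a_1}-x_{b_1})\cdots(x_{a_i}-x_{b_i})
\end{equation}
with $2i$ distinct indices, and $V_0\oplus\cdots\oplus V_u$ is the space of functions
of degree at most $u$. The operator $\sum_\tau(1-\tau)$, summed over all transpositions
of $[N]$, acts on $V_i$ as the scalar $i(N+1-i)$.

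It follows that $g$ has degree at most $u$ if and only if
\begin{equation}\label{eq:degree-test}
 (1-\tau_1)\cdots(1-\tau_{u+1})\,g=0
 \qquad\text{for all disjoint transpositions }\tau_1,\ldots,\tau_{u+1}.
\end{equation}
Indeed, a monomial of degree at most $u$ is fixed by one of the $\tau_l$. Conversely,
\eqref{eq:degree-test} makes $g$ orthogonal to every product \eqref{eq:products} with
$i>u$.

\begin{lemma}\label{lem:expand}
Let $f$ have degree at most $t$ on $\binom{[n]}k$, where $p=k/n$ is small and
$k\ge1/p$. Let $t\le|R|\le1/p$, and put
\[
 N_U=\E\bigl[\,|f(S)|\ \big|\ S\cap R=U\bigr],\qquad
 \Lambda=\sum_{U\subseteq R,\ |U|<t}p^{|U|}N_U .
\]
Then $f=\sum_{U\subseteq R,\ |U|\le t}x_UP_U$, where $P_U$ is a polynomial of degree at
most $t-|U|$ in the variables outside $R$ and has the same mean on every layer.
Moreover,
\[
 \sum_{|U|<t}p^{|U|}\|P_U\|_1\le K\Lambda .
\]
\end{lemma}

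\begin{proof}
We define $P_U$ by induction on $|U|$ so that the expansion holds on the sets with
$S\cap R=U$, taking $P_U=0$ for $|U|>t$. The function
$f_U=f-\sum_{U'\subsetneq U}x_{U'}P_{U'}$ has degree at most $t$, and by induction it
vanishes whenever $S\cap R\subsetneq U$. For a $(k-|U|)$-set $V$ outside $R$, put
$g(V)=f_U(U\cup V)$.

Fix $V$ and $\max\{t-|U|+1,0\}$ disjoint transpositions of $[n]\setminus R$. Add $|U|$
further transpositions, which exchange the points of $U$ with unused points outside
$R\cup V$. There are now at least $t+1$ disjoint transpositions, so the product of the
factors $1-\tau$ annihilates $f_U$. Evaluate this identity at $U\cup V$. Every term
involving an added transposition vanishes. If $|U|>t$, we conclude that $g=0$, as
required. If $|U|\le t$, we conclude from \eqref{eq:degree-test} that $g$ has degree at
most $t-|U|$, and we let $P_U$ be its representation from
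Lemma~\ref{lem:transfer}(ii).

The two parts of Lemma~\ref{lem:transfer} give
$\|P_U\|_1\le K(N_U+\sum_{U'\subsetneq U}\|P_{U'}\|_1)$ for $|U|<t$. By induction,
$\|P_U\|_1\le K\sum_{U'\subseteq U}N_{U'}$. The stated bound follows because
$\sum_{U\supseteq U'}p^{|U\setminus U'|}\le(1+p)^{|R|}\le e$.
\end{proof}

The following construction shows that the star bound fails.

\begin{lemma}\label{lem:example}
Let $2\le t<k<n\le(k-t)^2$, and put $\ell=\lceil(n-k)/(k-t+2)\rceil$. Then
$\ell\le k-t$ and
\[
 g_t(n,k)\le\binom{n-t}{k-t}-\binom{n-t-\ell}{k-t-\ell}.
\]
\end{lemma}

\begin{proof}
Choose $U\subset T\subset R$ of sizes $t-2$, $t$ and $t+\ell$. Put
\begin{equation}\label{eq:example}
 X=|S\cap(R\setminus U)|,\qquad h=x_U\,(X-1)(X-2).
\end{equation}
Then $h$ is nonnegative, has degree at most $t$, and equals $\ell(\ell+1)$ on $\cS_R$.
Write $m=n-k$ and $d=k-t+2$. Expanding $(X-1)(X-2)=X(X-1)-2X+2$ gives
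\begin{align*}
 \frac{\E h}{\E x_T}
 &=(\ell+2)(\ell+1)-2(\ell+2)\frac{m+d-1}{d-1}+2\frac{(m+d)(m+d-1)}{d(d-1)}\\
 &=\ell(\ell+1)+\frac{2m(m-1-\ell d)}{d(d-1)}<\ell(\ell+1).
\end{align*}
Choose $a$ strictly between $\E h/\E x_T$ and $\ell(\ell+1)$. The function $ax_T-h$ has
positive mean, and it can be positive only on $\cS_T\setminus\cS_R$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:sets}]
The hypotheses give $k\ge1/p\ge C$. In Lemma~\ref{lem:example} we have
$\ell\le(1+\eps/2)/p$ when $C$ is large. The proportion of the star that is removed is
\[
 \frac{(k-t)_\ell}{(n-t)_\ell}\ge\Bigl(\frac{k-t}{en}\Bigr)^\ell
 \ge(p/3)^\ell\ge p^{(1+\eps)/p}.
\]
This proves the upper bound.

For the lower bound we may assume that $\eps<1/3$ and $|\cG|\le M$. Choose $T$ by
Proposition~\ref{prop:star}, so that $c\le b\le KpM$. As $\eps$ is arbitrary, it is
enough to rule out $b\ge p^{(1-3\eps)/p}M$. Suppose that this inequality holds. Choose
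an inclusion-maximal $R\supseteq T$ such that $\cB'=\cB\cap\cS_R$ satisfies
$|\cB'|\ge p^{\eps|R\setminus T|}b$. Since $|\cS_R|\le p^{|R\setminus T|}M$, we have
\[
 |R|\le t+\frac{1-3\eps}{(1-\eps)p}\le\frac{1-\eps}p,
\]
and $\cB'$ has density at least $p^{1/p}$ in $\cS_R$. By maximality, each point outside
$R$ lies in at most a fraction $p^\eps$ of the members of $\cB'$.

Expand $f$ as in Lemma~\ref{lem:expand}, and put $m_U=\E_pP_U$. The mean of $f$ on the
sets with $S\cap R=U$ is $\bar f_U=\sum_{U'\subseteq U}m_{U'}$. With
$q_j=(k)_j/(n)_j$, we also have $\E f=\sum_Uq_{|U|}m_U$. Substituting
$m_U=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\bar f_{U'}$ into
$\E f-q_t\bar f_R$ gives
\begin{equation}\label{eq:balance}
 0=\E f=q_t\bar f_R+\sum_{|U|<t}\alpha_{|U|}\bar f_U,\qquad
 \alpha_i=\sum_{j=i}^{t-1}(-1)^{j-i}\binom{|R|-i}{j-i}(q_j-q_t).
\end{equation}
Put $\lambda=p|R|\le1-\eps$. Since $k\ge1/p$, we have $q_j=p^j(1+O(p))$, and hence
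\[
 \frac{\alpha_i}{p^i}=\sum_{l=0}^{t-1-i}\frac{(-\lambda)^l}{l!}+O(p).
\]
These partial sums lie between $1-\lambda$ and $1$. Thus
$\eps p^i/2\le\alpha_i\le2p^i$.

We now show that the sets with $|S\cap R|<t$ carry little positive mass. On these
sets $f$ agrees with $F=\sum_{|U|<t}x_UP_U$, and $f$ is negative outside $\cC$. By
Lemma~\ref{lem:expand}, $\|F\|_1\le K\Lambda$. So \eqref{eq:cube-l1} and
Lemma~\ref{lem:transfer}(i) give $\E F^2\le Kp^{-t}\Lambda^2$. As $\cC$ has density at
most $Kp^{t+1}$, Cauchy--Schwarz yields
\[
 \E\bigl[f_+\one_{|S\cap R|<t}\bigr]\le K\sqrt p\,\Lambda .
\]
For $|U|<t$ we have $\Pr(S\cap R=U)\ge q_{|U|}(1-2p)^{1/p}\ge p^{|U|}/K$. Writing
$-f=|f|-2f_+$ in \eqref{eq:balance}, we obtain
\[
 q_t\bar f_R\ge\frac\eps2\Lambda-K\sqrt p\,\Lambda,
 \qquad\text{and hence}\qquad
 \bar f_R\ge\frac\eps4\,p^{-t}\Lambda .
\]

Finally, $f=\sum_UP_U$ on $\cS_R$, and the $P_U$ with $|U|=t$ are constant. Apply
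Lemma~\ref{lem:spread-sets}, with $\gamma=p^\eps$, to each of the other terms. Together
with Lemma~\ref{lem:expand}, this gives
\[
 \E_{\cB'}f\ge\bar f_R-KL^{2t}p^{\eps/2}\sum_{|U|<t}p^{|U|-t}\|P_U\|_1
 \ge p^{-t}\Lambda\Bigl(\frac\eps4-KL^{2t}p^{\eps/2}\Bigr)\ge0
\]
when $C$ is large. This is impossible, since $f$ is negative on $\cB'$.
\end{proof}

\section{Applications}\label{sec:applications}

The cost of $\pi$ in an instance of the quadratic assignment problem has the form
$\sum_{i,j}w(i,j,\pi(i),\pi(j))$, which has degree at most two.
Theorem~\ref{thm:main} therefore removes the prime-power hypothesis from the
domination bound of Gutin and Yeo~\cite{GY} for all large $n$.

\begin{corollary}[Quadratic assignment]
For all sufficiently large $n$ and every instance of size $n$, an assignment of at most
average cost is no more expensive than at least $(n-2)!$ assignments.
\end{corollary}

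A probability distribution on $\cX$ is \emph{$t$-wise uniform} if it gives each $t$-star
the same probability as the uniform distribution does. For $k$-sets this is a
fractional $t$-design. Austrin and H\aa stad~\cite{AH} studied how dense a subset of a
product space must be to support such a distribution. For permutations we get the
exact answer.

\begin{corollary}[Uniform distributions]
Suppose that $\cH\subseteq\cX$ supports no $t$-wise uniform distribution. If
$\cX=\Sym_n$ and $n\ge n_0(t)$, then $|\cH|\le n!-(n-t)!$, with equality exactly when
$\cH$ is the complement of a $t$-star. If $\cX=\binom{[n]}k$ and the hypotheses of
Theorem~\ref{thm:sets} hold, then
\[
 |\cH|\le\binom nk-\bigl(1-p^{(1-\eps)/p}\bigr)\binom{n-t}{k-t}.
\]
\end{corollary}

\begin{proof}
The vector $(\E x_T)_{|T|=t}$ lies outside the convex hull of the vectors
$(x_T(S))_{|T|=t}$ with $S\in\cH$. A separating hyperplane gives a function $f$ of
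degree at most $t$ with $f<\E f$ on $\cH$. So $\cH$ is disjoint from $\cG$, and
Theorems~\ref{thm:main} and~\ref{thm:sets} apply. The complement of a $t$-star supports
no $t$-wise uniform distribution, so it attains the first bound.
\end{proof}

Let $\mu_t(p)$ be the infimum of $\Pr(P\ge\E_pP)$ over all polynomials of degree at
most $t$ in finitely many independent Bernoulli$(p)$ variables. Fan and Chen~\cite{FC}
showed that $\mu_1(p)=p$ for $p\le1/4$. For general $t$ and $p\le1/2$,
hypercontractivity gives a lower bound $(c_0p)^t$ with an absolute constant $c_0>0$
\cite[Chapter~10]{OD}. The passage to the limit used in~\cite{Csoka,FC} gives the
following.

\begin{corollary}[Bernoulli polynomials]
For every fixed $t\ge2$, as $p\to0$,
\[
 \mu_t(p)=p^t\bigl(1-p^{(1+o(1))/p}\bigr).
\]
\end{corollary}

\begin{proof}
Fix $\eps>0$, a small $p$, and a polynomial $P$ in $N$ variables. Regard $P$ as a
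function on $\binom{[n]}k$ with $k=\lfloor pn\rfloor$, and let $n\to\infty$. The
distribution of the first $N$ coordinates converges to the product distribution, so the
mean of $P$ converges to $\E_pP$. Each value of $P$ below $\E_pP$ is therefore
eventually below the mean on $\binom{[n]}k$. Theorem~\ref{thm:sets} gives
\[
 \Pr(P\ge\E_pP)\ge\limsup_{n\to\infty}\frac{g_t(n,k)}{\binom nk}
 \ge p^t\bigl(1-p^{(1-\eps)/p}\bigr).
\]

For the upper bound, take $h$ as in \eqref{eq:example} with $\ell=\lfloor1/p\rfloor$.
Then
\[
 p^{-t}\E_ph=\ell(\ell+1)+2(1/p-1)(1/p-1-\ell)<\ell(\ell+1).
\]
Choosing $a$ as in Lemma~\ref{lem:example}, we find that $ax_T-h$ reaches its mean with
probability at most $p^t(1-p^\ell)$.
\end{proof}

\appendix
\section{Auxiliary estimates}\label{app}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:transfer}]
For (i), let $S$ be a $j$-set, and let $\bar P_i(S)$ be the mean of $P$ over the
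$i$-sets containing $S$. For the monomial $x_J$ this mean is
$(i-j)_{|J\setminus S|}/(N-j)_{|J\setminus S|}$. So $\bar P_i(S)$ is a polynomial in $i$
of degree at most $t$. Put $h=\lceil\sqrt k\,\rceil$. For each integer $0\le a<h$,
Lagrange interpolation expresses $P(S)=\bar P_j(S)$ in terms of the values at
$i=j+a+lh$, $0\le l\le t$, with coefficients bounded by $K$. By Jensen's inequality,
$\|P\|_{s,j}\le K\max_l\|P\|_{s,j+a+lh}$. Raising this to the power $s$ and summing over
$a$ gives
\[
 h\|P\|_{s,j}^s\le K^s\sum_{j\le i<j+(t+1)h}\|P\|_{s,i}^s .
\]
By Stirling's formula, the $i$th layer has probability at least
\[
 \frac1{K\sqrt{i+1}}\exp\Bigl(-\frac{(i-Np)^2}{Np(1-p)}\Bigr).
\]
As $k-1\le Np\le k$, this is at least $h^{-1}e^{-K(1+k-j)}$ for every $i$ in the sum.
This proves (i).

For (ii), we use the harmonic extension of Filmus and Mossel~\cite{FM}. Write
$g=g_0+\cdots+g_u$ with $g_i\in V_i$. The operator
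$\exp(-N^{-1}\sum_\tau(1-\tau))$ is an average of permutations, so it is a contraction
in $L^1$. Its eigenvalues $e^{-i(N+1-i)/N}$, $0\le i\le u$, differ by at least $1/K$.
Hence $g_i$ is obtained from $g$ by applying a polynomial in this operator with bounded
degree and coefficients. Thus $\|g_i\|_{1,j}\le K\|g\|_{1,j}$.

Write $g_i$ as a combination of the products \eqref{eq:products}, and let $G_i$ be the
same combination on the whole cube. For $i\ge1$, it has mean zero on every layer. It is
multilinear and homogeneous of degree $i$, both in the $x_v$ and in the $1-x_v$. So its
value at a set of size $l\ge j$ is $(l)_i/(j)_i$ times the mean of $g_i$ over the
$j$-subsets of that set. Its value at a set of size $l\le j$ is $(N-l)_i/(N-j)_i$ times
the mean of $g_i$ over the $j$-sets containing that set. Both factors have bounded
expectation when $l$ is binomial with parameters $N$ and $p$. Therefore
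$\|G_i\|_1\le K\|g_i\|_{1,j}$, and we may take $P=G_0+\cdots+G_u$.
\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:perm-moments}]
By the triangle inequality, we may assume that $P$ is homogeneous. Expand
\[
 \E P^s=\sum_{J_1,\ldots,J_s}a_{J_1}\cdots a_{J_s}\,\E[y_{J_1}\cdots y_{J_s}].
\]
The matchings $J_1,\ldots,J_s$ form a bipartite multigraph. Let $h$ be its number of
distinct edges, and $h_1$ the number of edges of multiplicity one. Let $Z$ be the set of
edges of multiplicity one that meet no other edge, and put $z=|Z|$. We claim that
\begin{equation}\label{eq:cancel}
 |\E[y_{J_1}\cdots y_{J_s}]|\le K_sp^{h+z/2}.
\end{equation}
Expand the factors belonging to edges outside $Z$. This gives a bounded number of terms
$x_Iy_Z$, with coefficients $O(p^{h-z-|I|})$. Such a term vanishes unless $I$ is a
matching. In that case $I\cup Z$ is also a matching, and
\[
 \E[x_Iy_Z]=p^{|I|+z}\sum_{l=0}^z(-1)^{z-l}\binom zl\psi(|I|+l),\qquad
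 \psi(m)=\prod_{a=0}^{m-1}\frac1{1-ap}.
\]
For $r\ge1$, the coefficient of $p^r$ in $\log\psi(m)$ is a polynomial in $m$ of degree
$r+1\le2r$. So the coefficient of $p^r$ in $\psi(m)$ has degree at most $2r$. The
alternating sum is a finite difference of order $z$, and it removes every power $p^r$
with $2r<z$. This proves \eqref{eq:cancel}.

Now order the edges of each $J_l$, and fix the pattern of coincidences among their
endpoints. There are at most $K_s$ patterns. We must bound the sum of
$|a_{J_1}\cdots a_{J_s}|$ over all assignments of values in $[n]$ to the vertices of the
pattern. Coefficients not indexed by matchings are taken to be zero.

Call a vertex \emph{private} if it occurs in only one $J_l$. A private vertex lies on an
edge of multiplicity one, and only edges of $Z$ have two private ends. So there are at
most $h_1+z$ private vertices. Sum over these first by Cauchy--Schwarz, at a cost of
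$\sqrt n$ each. Then sum over the other vertices, in decreasing order of the index $l$
at which they occur for the second time. For each such vertex, apply Cauchy--Schwarz to
the first two factors containing it, and replace every other factor by its maximum over
that vertex.

In the $l$th factor, the maxima are taken over vertices whose second occurrence comes
before $l$. All the sums of squares in this factor are therefore taken before any
maximum. Let $Q_l$ consist of the edges of $J_l$ that occur in at least two earlier
matchings. Maxima are taken over the ends of these edges, and we bound any other maximum
by a sum of squares. The $l$th factor is then at most
$K_s(p^{-|J_l\setminus Q_l|}\Gamma^*(P))^{1/2}$. For $l=1,2$ we have $Q_l=\varnothing$,
and $\Gamma^*(P)$ may be replaced by $\Gamma(P)$. Since
$\sum_l|J_l\setminus Q_l|=2h-h_1$, the sum for this pattern is at most
\[
 K_s\,p^{-(h_1+z)/2}\,p^{-(2h-h_1)/2}\,\Gamma(P)\Gamma^*(P)^{s/2-1}
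 =K_s\,p^{-h-z/2}\,\Gamma(P)\Gamma^*(P)^{s/2-1}.
\]
Multiplying by \eqref{eq:cancel} completes the proof.
\end{proof}

\end{document}
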